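# Asymmetries and Late Decays in Extended Dark Sectors: The Relic Abundance for Any Lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A primordial asymmetry can fix the abundance of dark matter that is symmetric today, if a late decay restores the antiparticles and they do not annihilate again. We express the resulting yield as a single integral, valid for any decay law, branching ratio, asymmetry and annihilation strength, and prove a two-sided bound on its error. For $s$-wave freeze-out at $m/T=20$, the exact solution of the integrated Boltzmann equations lies between 0.952 and 1.013 times our expression. In the two-component cogenesis model of Herrero-García, Landini and Vatsyayan, this replaces a piecewise relic formula with a continuous one and adds two regimes to the classification. It also gives a CMB limit on the antiparticle yield that excludes the symmetric 2.5 GeV scalar of that model. We show that the same fields with an inverted spectrum give exactly symmetric 2.5 GeV dark matter that evades this limit, with an abundance fixed by the asymmetry at the percent level.

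## 1 Introduction

The origin of dark matter (DM) is unknown, and so is the reason why its density is only five times that of baryons [1]. In thermal freeze-out the abundance is set by an annihilation cross section, and in freeze-in by a feeble production rate [2]. Asymmetric DM instead ties it to an excess of particles over antiparticles [3]. For a constant asymmetry, the interpolation between asymmetric DM and freeze-out is well understood [4–6].

An asymmetry can also set the density of a relic that no longer carries it. This was proposed for self-conjugate DM in Ref. [7] and was recently studied numerically in Ref. [8]. Falkowski, Ruderman and Volansky [9] obtained it in two-sector leptogenesis, where a long-lived partner repopulates the antiparticles. They require the decay to be late enough that annihilation remains ineffective, as does Ref. [10]. Hardy, Lasenby and Unwin [11] pointed out that the cosmic microwave background (CMB) strongly constrains such regeneration for light DM.

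Herrero-García, Landini and Vatsyayan [12] extended this idea to two DM components and classified the outcomes in eight scenarios. Their relic formula has two branches, selected by whether the decay precedes or follows freeze-out. On one branch every injected antiparticle annihilates, and on the other none does.

Partial re-annihilation has been treated for symmetric relics, numerically and by matching approximate solutions [13, 14]. For ordinary freeze-out, the accuracy of analytic formulae has been assessed by asymptotic matching [15] or by comparison with numerical solutions [5]. We know of no formula that covers all lifetimes of an asymmetric parent, and of no error bound that is uniform in the asymmetry and the lifetime.

In this work we provide both, in Eq. (2.6). We use the result to complete the classification of Ref. [12], to test it against the CMB, and to construct a viable version of its symmetric scenario. The inequalities are proved for the stated Boltzmann equations. All numerical values come from evaluating the displayed formulae.

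Section 2 contains the general solution and its proof, and Section 3 recalls the model. The two components are treated in Section 4 and combined in Section 5. Section 6 derives the CMB limit, Section 7 presents the inverted spectrum, and Section 8 concludes. Three appendices contain the remaining derivations.

## 2 General framework

Consider a species of mass $m$ with yields $Y^\pm=n^\pm/s$ and initial asymmetry $\eta_D$. A parent has yield $\eta_DP(t)$, where $P$ decreases from 1 to 0 in an arbitrary way. Each decay produces one antiparticle with probability $b\in[0,1]$, and we write $\bar b=1-b$. For $X_\pm=Y^\pm/\eta_D$, the Boltzmann equations in kinetic equilibrium are

$$
\dot X_+=-w\,(X_+X_--q),\qquad \dot X_-=-w\,(X_+X_--q)-b\dot P, \tag{2.1}
$$

with $w=\eta_Ds\langle\sigma v\rangle$ and $q=(Y_{\rm eq}/\eta_D)^2$. Here $Y_{\rm eq}$ is the equilibrium yield at zero chemical potential. The instantaneous asymmetry is

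$$
\delta\equiv X_+-X_-=\bar b+bP\ \ge 0. \tag{2.2}
$$

We start the evolution in chemical equilibrium, $X_+X_-=q$, and assume that $q$ does not increase afterwards.

### 2.1 The relic yield

As time variable we use the annihilation depth that still lies ahead,

$$
\tau(t)=\int_t^\infty w\,dt', \tag{2.3}
$$

which we take to be finite. Late times correspond to $\tau=0$. With a prime denoting $d/d\tau$, Eq. (2.1) becomes

$$
X_+'=X_+^2-\delta X_+-q. \tag{2.4}
$$

Choose any reference point $\tau_f$ along the evolution and define

$$
D(\tau)=\bar b\,\tau+b\,G(\tau),\qquad G(\tau)=\int_0^\tau P\,d\tau',\qquad I=\int_0^{\tau_f}e^{-D(\tau)}\,d\tau. \tag{2.5}
$$

Our central result is that the final yields satisfy

$$
\boxed{\ \frac{1}{1+\epsilon_1}\ \le\ I\,X_+^\infty\ \le\ 1+\epsilon_2,\qquad X_-^\infty=X_+^\infty-\bar b\ } \tag{2.6}
$$

where

$$
\epsilon_1=\frac{1}{\tau_f\sqrt{q(\tau_f)}},\qquad \epsilon_2=\int_0^{\tau_f}q\,(\tau_f-\tau)^2\,\frac{d\tau}{\tau}. \tag{2.7}
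$$

Neither error involves $b$ or $P$. Neither depends on $\eta_D$, because $\tau\propto\eta_D$ and $\sqrt q\propto1/\eta_D$.

To evaluate them, take a non-relativistic species in a radiation era with constant $g_*$, and let $\langle\sigma v\rangle\propto x^{-n}$ with $x=m/T$ and $n\ge0$. Fix the reference point $x_f=m/T_f$ by the usual freeze-out condition $n_{\rm eq}\langle\sigma v\rangle=xH$. Appendix A gives

$$
\epsilon_1=\frac{n+1}{x_f},\qquad \epsilon_2\le\frac{n+1}{4x_f}. \tag{2.8}
$$

For $n=0$ and $x_f=20$, therefore, $0.952\le IX_+^\infty\le1.013$. This holds whether the parent decays before, during or after freeze-out. At $b=0$ we recover $X_+^\infty\simeq1/(1-e^{-\tau_f})$, the formula of Refs. [4, 5], now with an error bound.

### 2.2 Derivation

We first show that $X_+\ge\sqrt q$. The combination $F=X_+X_--q$ obeys

$$
\dot F=-w\,(X_++X_-)F-b\dot P X_+-\dot q .
$$

The last two terms are non-negative and $F$ starts at zero, so $F\ge0$. Since $X_+\ge X_-$, we get $X_+^2\ge q$.

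Next we use two standard devices for Riccati equations: passing to the reciprocal, and completing a square [16]. Let $W(\tau)=\int_\tau^{\tau_f}e^{-D}d\tau'$. From Eq. (2.4) and $D'=\delta$,

$$
\left(\frac{e^{-D}}{X_+}\right)'=-e^{-D}\left(1-\frac{q}{X_+^2}\right), \tag{2.9}
$$

$$
\left(X_+e^DW^2\right)'=e^D\left(X_+W-e^{-D}\right)^2-e^{-D}-q\,e^DW^2. \tag{2.10}
$$

Because $D$ is non-decreasing, for $\tau\le\tau_f$ we also have

$$
e^{-D(\tau)}\le I/\tau,\qquad W(\tau)\le e^{-D(\tau)}(\tau_f-\tau). \tag{2.11}
$$

Integrating Eq. (2.9) from 0 to $\tau_f$ gives the exact relation

$$
\frac1{X_+^\infty}=I+\frac{e^{-D(\tau_f)}}{X_+(\tau_f)}-\int_0^{\tau_f}\frac{q\,e^{-D}}{X_+^2}\,d\tau. \tag{2.12}
$$

The second term is at most $\epsilon_1I$, by Eq. (2.11) and $X_+\ge\sqrt q$. Dropping the last term proves the lower bound in Eq. (2.6).

For the upper bound, integrate Eq. (2.10), using $W(0)=I$ and $W(\tau_f)=0$, and drop the square. Then apply both parts of Eq. (2.11):

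$$
X_+^\infty I^2\le I+\int_0^{\tau_f}q\,e^DW^2d\tau\le I+\int_0^{\tau_f}q\,e^{-D}(\tau_f-\tau)^2d\tau\le I\,(1+\epsilon_2).
$$

This completes the proof.

## 3 The cogenesis model

The model of Ref. [12] adds to the Standard Model heavy right-handed neutrinos $N_R$, Dirac fermions $\chi$ and $\psi$, and complex scalars $S$ and $\phi$. The interactions we need are

$$
-\mathcal L\supset\left(y_\nu\,\bar\ell\tilde H_{\rm SM}N_R+y_S\,S\bar N_R\chi+y_\phi\,\phi\bar\psi\chi+{\rm H.c.}\right)+\lambda_{S\phi}|S|^2|\phi|^2. \tag{3.1}
$$

The vacuum value of $\phi$ breaks two dark gauge $U(1)$ factors to one. This leaves a massive vector $Z_D$ with coupling $g_D$, and a real scalar $\varphi$ that decays to visible particles. Under the unbroken group, $\chi$, $\psi$ and $S$ have charges $+1$, $+1$ and $-1$. The field $\psi$ is too weakly coupled to thermalise.

Decays of the lightest $N_R$, of mass $M_{N_1}$, generate the baryon asymmetry $\eta_B=8.7\times10^{-11}$ and equal asymmetries $\eta_D$ in $\chi$ and $S$. As in Ref. [12], we treat $\eta_D$ as an input and assume that annihilation removes the $\bar\chi$ population.

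For $m_\chi\gg m_S,m_\psi$, the remaining $\chi$ decay with total width $\Gamma$, producing either an $S^\dagger$ or a $\psi$. If $R$ is the ratio of these two branching fractions, then

$$
P=e^{-\Gamma t},\qquad b=\frac{R}{1+R}. \tag{3.2}
$$

The process $S^\dagger S\to\varphi\varphi$ has an $s$-wave cross section $\sigma v=\sigma_0$. Reference [12] requires it to reduce $r_S\equiv Y_S^-/Y_S^+$ below $10^{-2}$ in the absence of decays. In our notation this means $\tau_f\ge4.6$.

## 4 Dark matter components

### 4.1 Contribution of $\psi$

While $\chi$ is in equilibrium, its decays produce $\psi$ and $\bar\psi$ equally. The standard freeze-in integral [2], with Maxwell–Boltzmann statistics and two spin states, gives for each

$$
\frac{45}{2\pi^4g_*}\,\frac{\bar b\,\Gamma}{H(m_\chi)}\int_0^\infty x^3K_1(x)\,dx=\bar b\,A\,\eta_D,\qquad A\equiv\frac{135}{4\pi^3g_*}\,\frac{\Gamma}{\eta_DH(m_\chi)}. \tag{4.1}
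$$

Adding the decays of the asymmetric population,

$$
Y_\psi^+=\bar b\,(1+A)\,\eta_D,\qquad Y_\psi^-=\bar b\,A\,\eta_D,\qquad r_\psi=\frac{A}{1+A}. \tag{4.2}
$$

The nature of $\psi$ is thus controlled by the total width of $\chi$. The freeze-in yield $Y_{\rm FI}=2\bar bA\eta_D$ depends only on the partial width $\bar b\Gamma$, since gauge interactions replenish $\chi$ during freeze-in. We therefore do not divide it by a further factor $1+R$, as is done in Ref. [12]. Scatterings and fermion mixing are neglected here, as they are there.

### 4.2 Contribution of $S$

In a radiation era with constant $g_*$, $s$-wave annihilation gives $\tau=\kappa/\sqrt{\Gamma t}$. Here

$$
\kappa=\eta_D\,\sigma_0\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}\,T_\Gamma=\tau_f\,\frac{T_\Gamma}{T_f}, \tag{4.3}
$$

and $T_\Gamma$ is the temperature at $t=1/\Gamma$. Then $P=e^{-\kappa^2/\tau^2}$ and

$$
G(\tau)=\tau\,e^{-\kappa^2/\tau^2}-\sqrt\pi\,\kappa\,{\rm erfc}(\kappa/\tau). \tag{4.4}
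$$

The integral $I$ is now an explicit function of $b$, $\kappa$ and $\tau_f$.

#### 4.2.1 Decays long after freeze-out

Suppose pair creation and the primordial $S^\dagger$ are both negligible when the decays occur. We call this the *late limit*: $q=0$ and $\tau_f\to\infty$, with $X_+=1$ initially. Equation (2.12) then gives $X_+^\infty=1/I$ exactly.

The consequences below are derived in Appendix B. They involve the function

$$
\Lambda(z)=\int_0^\infty e^{-\zeta-z/\sqrt\zeta}\,d\zeta=1-\sqrt\pi\,z+z^2\,(0.634-\ln z)+\mathcal O(z^3), \tag{4.5}
$$

which is twice the Abramowitz function $f_1$ [17].

For $0<b<1$ and every $\kappa$,

$$
b\,\Lambda(\bar b\kappa)\le r_S\le R\,\Lambda(\bar b\kappa). \tag{4.6}
$$

The lower bound becomes exact as $\kappa\to0$. The upper bound becomes exact as $\kappa\to\infty$, where

$$
r_S\sim R\,\sqrt{\frac{4\pi}{3}}\left(\frac{\bar b\kappa}{2}\right)^{1/3}\exp\left[-3\left(\frac{\bar b\kappa}{2}\right)^{2/3}\right]. \tag{4.7}
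$$

The exponent grows as $\sigma_0^{2/3}$, whereas it is linear in $\sigma_0$ for a constant asymmetry. The survivors come from unusually late decays. The competition between their rarity and their chance of survival produces a saddle point analogous to the Gamow peak.

For $b=1$ the relic is symmetric, and

$$
\frac{1}{1+\sqrt\pi\,\kappa}\le X_+^\infty\le\min\left\{\Lambda(X_+^\infty\kappa),\ 0.56\,\kappa^{-2/3}\right\},\qquad X_+^\infty\sim\frac{\sqrt{\ln\kappa}}{\kappa}\quad(\kappa\to\infty). \tag{4.8}
$$

At large $\kappa$, the yield $\eta_DX_+^\infty$ depends on the asymmetry only through the logarithm. A similar logarithm appears in the semi-analytic treatment of self-conjugate DM in Ref. [14].

#### 4.2.2 Antiparticles out of kinetic equilibrium

The $S^\dagger$ are born with $u_0\equiv p/m_S\simeq m_\chi/2m_S$ and need not thermalise. Appendix C proves two statements about this case.

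First, suppose that the actual average of $\sigma v$ never exceeds its equilibrium value. Then the lower bound in Eq. (2.6) holds for any momentum distribution.

Second, suppose that in the late limit the $S^\dagger$ stream through a background of $S$ at rest, without elastic scattering. Writing $\sigma v=\sigma_0k(u)$ with $u=p/m_S$,

$$
b\,\Lambda(h\kappa)\le X_-^\infty\le b\,\Lambda(X_+^\infty h\kappa),\qquad h=\frac1{u_0}\int_0^{u_0}k(u)\,du. \tag{4.9}
$$

The two sides agree to first order in $h\kappa$. For $m_\varphi\ll m_S$ and $u_0\gg1$,

$$
h=\frac{{\rm arsinh}\,u_0}{u_0}\quad\text{(contact diagram)},\qquad h\simeq\frac{4+\pi^2}{8u_0}\quad\text{($S$ exchange)}. \tag{4.10}
$$

At $u_0=700$ these equal $1.0\times10^{-2}$ and $2.5\times10^{-3}$. Free streaming therefore protects the antiparticles considerably. For partial thermalisation we claim only the first statement.

## 5 Dark matter relic abundance

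Combining the two components in kinetic equilibrium, we find

$$
\boxed{\ \frac{\Omega_{\rm DM}}{\Omega_B}=\frac{1}{\eta_Bm_p}\left[m_\psi Y_{\rm FI}+\frac{\eta_D}{1+R}\,(m_\psi+f\,m_S)\right],\qquad f=\frac{2(1+R)}{I}-1.\ } \tag{5.1}
$$

Since $I\le1/\bar b$, Eq. (2.6) bounds the relative error of the $S$ term between $-2\epsilon_1$ and $+2\epsilon_2$.

Reference [12] uses $f=1+2R$ for decays after freeze-out and $f=1$ for decays before it. These are the limits $I\to1$ and $I\to1+R$ of Eq. (5.1). Table 1 lists the limiting regimes. Scenarios 1, 3 and 5 of Ref. [12] have $b\ll1$, and their $S$ abundance is unchanged.

| Regime | Condition | $X_+^\infty$ | $r_S$ | In Ref. [12] |
|---|---|---|---|---|
| No re-annihilation | late limit, $\kappa\ll1$ | $1$ | $b$ | Scenarios 2, 4, 6 |
| Asymmetric remnant | late limit, $\bar b\kappa\gg1$ | $\bar b$ | Eq. (4.7) | absent |
| Symmetric remnant | late limit, $b=1$, $\kappa\gg1$ | $\sqrt{\ln\kappa}/\kappa$ | $1$ | absent |
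| Early decay | $G(\tau_f)\ll1$ | $\bar b/(1-e^{-\bar b\tau_f})$ | $e^{-\bar b\tau_f}$ | Scenarios 1-2, 3-4 |

*Table 1. Limiting regimes of the $S$ component. The integral $I$ interpolates between them.*

We can now state when the asymmetry sets the abundance of a symmetric relic. Take $b=1$ in the late limit. By Eqs. (4.5) and (4.8),

$$
\kappa\le0.062\ \Longrightarrow\ X_+^\infty\ge0.9\ \Longrightarrow\ \kappa\le0.072. \tag{5.2}
$$

Define the decay temperature by $H(T_D)=\Gamma$, so that $T_D=\sqrt2\,T_\Gamma$. With $\tau_f\ge4.6$, Eq. (5.2) requires

$$
T_D\lesssim0.10\,\frac{T_f}{\tau_f}\le0.022\,T_f. \tag{5.3}
$$

This is at least 45 times stricter than the criterion $T_D<T_f$. For free streaming, Eq. (5.2) holds with $\kappa$ replaced by $h\kappa$.

Two examples with $b=1$ show the size of the effect.

- **Decay at freeze-out.** Let $T_D=T_f$, $\tau_f=4.6$ and $x_f=20$. Then $3.46\le I\le4.6$ (Appendix B), so $0.20\le X_+^\infty\le0.30$. The two branches of the piecewise formula give 1 and 0.
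- **The Scenario 6 benchmark of Ref. [12].** Its two-body width is $\Gamma\simeq4.4\times10^{-23}$ GeV, so $T_\Gamma\simeq7$ MeV. The smallest admissible cross section, $\sigma_0\simeq3.3\times10^{-8}\,{\rm GeV}^{-2}$ from Eq. (6.1) below, gives $\kappa\simeq0.21$. If the $S^\dagger$ thermalise, Eq. (4.8) places $X_+^\infty$ between 0.72 and 0.78. For a cross section 100 times larger, it lies between 0.026 and 0.074.

## 6 Phenomenological signals

The annihilation that removed the primordial $S^\dagger$ is still active at recombination, and $\varphi$ decays visibly. There is therefore a CMB signal even if the Higgs portal of $S$ vanishes. Such limits are known for a constant asymmetry [18] and for regeneration without appreciable re-annihilation [11]. Equation (2.6) gives one that covers every decay history completed before recombination.

To allow for a varying number of degrees of freedom, define $\bar g$ by

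$$
\tau_f=\eta_D\,\sigma_0\sqrt{\frac{\pi\bar g}{45}}\,M_{\rm Pl}\,\frac{m_S}{x_f}. \tag{6.1}
$$

Approximately, $\bar g^{1/2}=4$ for $m_S=2.5$ GeV and $\bar g^{1/2}=8$ for $m_S=25$ GeV.

The power deposited per unit volume is $2f_{\rm eff}m_S\sigma_0n^+n^-\equiv p_{\rm ann}\rho_{\rm DM}^2$. Eliminating $\sigma_0$ and using $\xi\equiv\rho_{\rm DM}/s=0.436$ eV,

$$
p_{\rm ann}=\frac{2f_{\rm eff}\,x_f}{\xi^2M_{\rm Pl}\sqrt{\pi\bar g/45}}\;\eta_D\,\tau_f\,X_+^\infty X_-^\infty. \tag{6.2}
$$

The explicit dependence on $m_S$ has cancelled. Making $S$ light and subdominant does not suppress the signal.

Planck finds $p_{\rm ann}<3.2\times10^{-28}\,{\rm cm^3\,s^{-1}\,GeV^{-1}}$ [1], and a recent combination of Planck and ACT gives $4.0\times10^{-28}$ in the same units [19]. We use the weaker value. We normalise to $f_{\rm eff}=0.15$, near the lower end for visible final states [20]. Then

$$
\eta_D\,\tau_f\,X_+^\infty X_-^\infty\le0.16\,C\,\eta_B,\qquad C=\frac{0.15}{f_{\rm eff}}\,\frac{20}{x_f}\,\frac{\bar g^{1/2}}{4}. \tag{6.3}
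$$

Since $I\le\tau_f$, Eq. (2.6) implies $\tau_fX_+^\infty\ge1/(1+\epsilon_1)\simeq0.95$. Hence

$$
Y_S^-\le0.17\,C\,\eta_B. \tag{6.4}
$$

This limit is independent of the asymmetry, the branching ratio and the lifetime. It depends on the cross section only through $x_f$. It uses only the lower bound in Eq. (2.6), so it also holds out of kinetic equilibrium under the first condition of Section 4.2.2.

Imposing $\tau_f\ge4.6$ in Eq. (6.3) gives

$$
X_+^\infty X_-^\infty\le0.035\,C\,\frac{\eta_B}{\eta_D}. \tag{6.5}
$$

Scenario 6 needs the left side to be at least 0.9. At $\eta_D=\eta_B$, where it predicts $m_S=2.5$ GeV, it exceeds the limit by a factor of about 25. Scenarios 2 and 4 with $R\simeq1$ exceed it by an order of magnitude. The limit on Scenario 6 becomes marginal only near $\eta_D=0.1\,\eta_B$.

## 7 A viable variant: the inverted spectrum

Both re-annihilation and the CMB limit arise because the final relic must itself annihilate efficiently. The same fields avoid this if

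$$
m_S>m_\chi\gg m_{Z_D},\,m_\varphi,\,m_\psi. \tag{7.1}
$$

Now $S$ and $\chi$ both lose their antiparticles by annihilating into $Z_DZ_D$. We let $Z_D$ decay through a kinetic mixing with hypercharge of order $10^{-4}$, which the symmetries allow. Much later,

$$
\chi\to\psi+(\varphi\text{ or }Z_D),\qquad S\to\bar\chi+\text{neutrino},\qquad \bar\chi\to\bar\psi+(\varphi\text{ or }Z_D). \tag{7.2}
$$

The middle step is the regeneration mechanism of Ref. [9]. The other two move both populations into a species whose annihilation is negligible.

Only $\psi$ is left to carry the unbroken charge, whose total is zero, so $r_\psi=1$ exactly. Each $\chi$ gives one $\psi$ and each $S$ gives one $\bar\psi$, unless the intermediate $\bar\chi$ annihilates. Neglecting the exponentially small freeze-out remnants,

$$
Y_\psi^+=Y_\psi^-=\eta_D\,(1+A-\epsilon_{\rm ann}),\qquad 0\le\epsilon_{\rm ann}\le\sqrt\pi\,\kappa_\chi. \tag{7.3}
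$$

Here $\kappa_\chi$ is Eq. (4.3) evaluated at $t=1/\Gamma_S$ with an upper bound $\sigma_{\max}$ on $\sigma v(\chi\bar\chi)$. To prove the inequality, note that the $\chi$ yield never exceeds $\eta_D$. A $\bar\chi$ born at depth $\tau_D$ thus annihilates with probability at most $\tau_D$, and the mean of $\tau_D$ is $\sqrt\pi\,\kappa_\chi$. No assumption of thermalisation is needed.

The tree-level two-body widths are

$$
\Gamma_\chi\simeq\frac{y_\phi^2\,m_\chi}{16\pi},\qquad \Gamma_S\simeq\frac{|y_S|^2m_S}{16\pi}\,\frac{m_\nu}{M_{N_1}}\left(1-\frac{m_\chi^2}{m_S^2}\right)^2. \tag{7.4}
$$

The first is twice the width used in Ref. [12], because the longitudinal $Z_D$ contributes as much as $\varphi$. The second uses the one-generation seesaw relation.

As a benchmark, take

$$
m_S=2\ {\rm TeV},\quad m_\chi=1\ {\rm TeV},\quad m_{Z_D}\sim m_\varphi\sim150\ {\rm GeV},\quad g_D=0.3,\quad \Gamma_S=\Gamma_\chi=10^{-22}\ {\rm GeV},
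$$

with $\eta_D=\eta_B$. For $M_{N_1}=10^{11}$ GeV and $m_\nu=0.05$ eV, these widths correspond to $y_\phi\simeq2\times10^{-12}$ and $|y_S|\simeq0.1$. We check four requirements.

1. **Removal of the primordial antiparticles.** The cross sections into $Z_DZ_D$ are $g_D^4/(16\pi m_\chi^2)=1.6\times10^{-10}\,{\rm GeV}^{-2}$ and $g_D^4/(8\pi m_S^2)=8\times10^{-11}\,{\rm GeV}^{-2}$. Both give $\tau_f\simeq20$.

2. **Size of the corrections.** We have $T_\Gamma\simeq10.6$ MeV and $A\simeq0.008$. We take $\sigma_{\max}=3\times10^{-10}\,{\rm GeV}^{-2}$, leaving room for the $Z_D\varphi$ channel and a mild Sommerfeld factor. Then $\epsilon_{\rm ann}<0.006$.

3. **Nucleosynthesis.** Both lifetimes are $7\times10^{-3}$ s, well below the limit of about 0.1 s adopted in Ref. [12]. The parents carry about $3\times10^{-5}$ of the energy density at $T_\Gamma$, so entropy release is negligible.

4. **Structure formation.** Birth momenta are at most $m_S/2$. The $\bar\chi$ has a Lorentz factor of at most 1.25, so the mean birth time is at most $2.25/\Gamma_S$. Since $a^2\propto t$, the present rms velocity obeys
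$$
v_{\rm rms}\le1.5\,\frac{m_S}{2m_\psi}\,\frac{T_0}{T_\Gamma}\left(\frac{3.91}{10.75}\right)^{1/3}\simeq1\times10^{-8}
$$
for $m_\psi=2.5$ GeV, where $T_0$ is the present photon temperature. A thermal relic at the Lyman-$\alpha$ limit of 5.3 keV [21] has $v_{\rm rms}\simeq1.5\times10^{-8}$. Comparing rms velocities is an approximate test, and the benchmark passes it.

The abundance is therefore fixed by the asymmetry at the percent level, and

$$
m_\psi\simeq\frac{\xi}{2\eta_D}=2.5\ {\rm GeV}\left(\frac{\eta_B}{\eta_D}\right). \tag{7.5}
$$

This is the mass relation of Scenario 6, realised without an annihilation signal and without a GeV-scale scalar. The neutrino line of Ref. [12] is absent, because only one species survives.

## 8 Conclusions

We have reduced the freeze-out of a species fed by an asymmetric parent to one integral. Its error is bounded independently of the asymmetry, the branching ratio and the decay law. For $s$-wave annihilation in kinetic equilibrium, the bound on the particle yield is about 5%.

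In the cogenesis model of Ref. [12], the two known branches of the relic abundance are limits of Eq. (5.1). A symmetric relic retains the abundance set by the asymmetry when the annihilation depth remaining at decay is small. This depth is $\kappa$ for thermalised antiparticles and $h\kappa$ for freely streaming ones. For partial thermalisation we have only a lower bound on the yield, and a sharper result would require the momentum-dependent Boltzmann equation.

That lower bound is enough to show that the CMB excludes the symmetric scalar scenario when the dark and baryon asymmetries are equal. With $S$ heavier than $\chi$, the same fields give exactly symmetric DM of mass 2.5 GeV, whose abundance is set by the asymmetry and which is not subject to this limit.

## A The error constants

For constant $g_*$ we have $dt=dx/(xH)$ and $s\langle\sigma v\rangle/H\propto x^{-n-1}$. Hence $\tau\propto x^{-n-1}$ and

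$$
\tau\sqrt q=\frac{n_{\rm eq}\langle\sigma v\rangle}{(n+1)H}=\frac{x_f}{n+1}\,z^{1/2-n}\,e^{-(x-x_f)},\qquad z=\frac{x}{x_f}.
$$

Setting $z=1$ gives $\epsilon_1$. For $\epsilon_2$, use $|d\tau/\tau|=(n+1)\,dx/x$ and $z^{n+1}-1\le(n+1)z^n(z-1)$:

$$
\epsilon_2=(n+1)\int_{x_f}^\infty\tau^2q\,(z^{n+1}-1)^2\,\frac{dx}{x}\le\frac{n+1}{x_f}\int_0^\infty\Delta^2e^{-2\Delta}\,d\Delta=\frac{n+1}{4x_f}.
$$

For other expansion histories, Eq. (2.7) applies directly.

## B Details of the different regimes

Let $\tau_D$ be the depth at which a given parent decays, and let angle brackets denote the average over parents. Then $\tau_D=\kappa/\sqrt\zeta$, where $\zeta$ has density $e^{-\zeta}$. Since $P$ is the probability that $\tau_D<\tau$,

$$
G(\tau)=\langle(\tau-\tau_D)_+\rangle,\qquad \langle\tau_D\rangle=\sqrt\pi\,\kappa,\qquad \langle e^{-c\tau_D}\rangle=\Lambda(c\kappa),
$$

where $(\cdot)_+$ is the positive part. Also $G\le\tau P$, because $P$ increases with $\tau$. In the late limit, $r_S=1-\bar bI$.

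**Lower bounds.** Jensen's inequality gives

$$
I\le\left\langle\int_0^\infty e^{-\bar b\tau-b(\tau-\tau_D)_+}\,d\tau\right\rangle=\frac{1-b\,\Lambda(\bar b\kappa)}{\bar b}.
$$

This is the left side of Eq. (4.6). For $b=1$ the same integral gives $I\le1+\langle\tau_D\rangle$, which is the left side of Eq. (4.8).

**Upper bound for $b<1$.** We have

$$
r_S=\bar b\int_0^\infty e^{-\bar b\tau}\left(1-e^{-bG}\right)d\tau,\qquad \int_0^\infty e^{-\bar b\tau}\,G\,d\tau=\frac{\Lambda(\bar b\kappa)}{\bar b^2}.
$$

Using $z-z^2/2\le1-e^{-z}\le z$ and $G\le\tau P$,

$$
0\le R\,\Lambda(\bar b\kappa)-r_S\le\frac{\bar b\,b^2}{2}\int_0^\infty\tau^2\,e^{-\bar b\tau-2\kappa^2/\tau^2}\,d\tau. \tag{B.1}
$$

This proves the right side of Eq. (4.6).

The exponent $\zeta+z/\sqrt\zeta$ in Eq. (4.5) is minimal at $\zeta_0=(z/2)^{2/3}$, with value $3\zeta_0$ and second derivative $3/(2\zeta_0)$. Laplace's method gives $\Lambda(z)\sim\sqrt{4\pi\zeta_0/3}\,e^{-3\zeta_0}$. For $z=\bar b\kappa$, the exponent in Eq. (B.1) has minimum $2^{1/3}\cdot3\zeta_0$. The remainder is thus exponentially smaller than $\Lambda$, which proves Eq. (4.7).

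**Upper bounds for $b=1$.** The bound involving $\Lambda$ is Eq. (4.9) with $h=1$. For the other, $e^{-z}\le1/(ez)$ gives $G\le\tau^3/(3e\kappa^2)$, so

$$
I\ge\int_0^\infty e^{-\tau^3/(3e\kappa^2)}\,d\tau>1.79\,\kappa^{2/3}.
$$

**Large $\kappa$ for $b=1$.** For $\tau\le\kappa/\sqrt{\ln\kappa}$ we have $G\le\tau P\le1/\sqrt{\ln\kappa}$. For any fixed $0<c<1$ and $\tau\ge\kappa/\sqrt{c\ln\kappa}$, we have $G'=P\ge\kappa^{-c}$. Therefore

$$
\frac{\kappa}{\sqrt{\ln\kappa}}\,e^{-1/\sqrt{\ln\kappa}}\le I\le\frac{\kappa}{\sqrt{c\ln\kappa}}+\kappa^{c}.
$$

Taking $\kappa\to\infty$ and then $c\to1$ gives $I\sim\kappa/\sqrt{\ln\kappa}$.

**Decay at freeze-out.** For $T_D=T_f$ we have $\kappa=\tau_f/\sqrt2$. By the cubic bound above, the mean of $G$ on $[0,\tau_f]$ is at most $\tau_f/(6e)$. Jensen's inequality then gives $\tau_fe^{-\tau_f/(6e)}\le I\le\tau_f$ for $b=1$.

## C Non-thermal momenta

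**Comparison.** Let $\tilde X_\pm$ evolve with annihilation coefficient $\tilde w\le w$, the same pair-creation term $wq$, and the same initial data. The difference $Z=\tilde X_+-X_+$ obeys

$$
\dot Z=-w\,(\tilde X_++X_+-\delta)\,Z+(w-\tilde w)\,\tilde X_+\tilde X_-.
$$

The source is non-negative and $Z$ starts at zero, so $Z\ge0$.

**Free streaming.** Both momentum and $\tau$ scale as $1/a$. An antiparticle born at $\tau_D$ therefore survives with probability

$$
\exp\left[-\int_0^{\tau_D}X_+(\tau)\,k(u_0\tau/\tau_D)\,d\tau\right].
$$

In the late limit $X_+^\infty\le X_+\le1$, so the integral lies between $X_+^\infty h\tau_D$ and $h\tau_D$. Averaging over $\tau_D$ gives Eq. (4.9). The argument also covers thermalised antiparticles, with $k=h=1$.

**The factor $h$.** For massless $\varphi$ and a target at rest, $k=\overline{|\mathcal M|^2}/(\gamma|\mathcal M_0|^2)$. Here $\gamma=\sqrt{1+u^2}$, the bar denotes the angular average, and $\mathcal M_0$ is the threshold amplitude. A constant amplitude gives $k=1/\gamma$, and hence the first value in Eq. (4.10).

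For $t$- and $u$-channel exchange of $S$,

$$
\frac{\mathcal M}{\mathcal M_0}=\frac{1-\beta^2}{1-\beta^2\cos^2\theta},\qquad \beta^2=\frac{\gamma-1}{\gamma+1}.
$$

Averaging over angles and using $du/\gamma=2\,d\beta/(1-\beta^2)$,

$$
\int_0^\infty k\,du=\int_0^1\left[1+(1-\beta^2)\,\frac{{\rm artanh}\,\beta}{\beta}\right]d\beta=\frac12+\frac{\pi^2}{8}.
$$

This gives the second value. In both cases the amplitude is largest at threshold, so $\sigma v\le\sigma_0$ and the comparison above applies. It can fail if the two diagrams are tuned to cancel at threshold.
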